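\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\title[Quadratic Points without Equations]{Quadratic Points on Non-Split Cartan Modular Curves without Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Siksek (for $p=7$) and Michaud-Jacobs (for $p=11$ and $13$) proved that every quadratic point on the modular curve $X_{ns}(p)$ lies above a rational point of $X_{ns}^+(p)$. We give a short proof of this theorem that needs no model of any of these curves, no Chabauty method, and no sieve. Starting from a few tabulated coefficients of six newforms, every step can be checked by hand.
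\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quadratic points on many modular curves are now known. For the curves $X_0(N)$, the papers \cite{Box,NV,BNP,AKMNOV} treat a wide range of levels, mostly by computing with explicit models. This paper concerns the non-split Cartan curves $X_{ns}(p)$ of levels $7$, $11$, and $13$, for which we show that such computations can be avoided.

There is a natural double cover $\varrho\colon X_{ns}(p)\to X_{ns}^+(p)$. A quadratic point $P$ on $X_{ns}(p)$ is called \emph{exceptional} if $\varrho(P)$ is not a rational point. We give a new proof of the main result of Michaud-Jacobs (formerly Michaud-Rodgers) in \cite{MJ}, where the case $p=7$ is credited to Siksek.

\begin{theorem}[Main theorem]\label{main}
Let $p\in\{7,11,13\}$. Then $\varrho(P)\in X_{ns}^+(p)(\Q)$ for every quadratic point $P$ on $X_{ns}(p)$.
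\end{theorem}

The proof in \cite{MJ} works with equations for each curve. For $p=13$ it uses a model cut out by $15$ quadrics in $\mathbb{P}^7$, generators of a finite index subgroup of the Mordell--Weil group, Siksek's symmetric Chabauty method \cite{Siksek}, a saturation test, and a sieve at seven primes. Florit \cite{Florit} has recently applied the same methods at levels $6$, $10$, and $15$. We know of no other proof of Theorem \ref{main}.

Our argument has two steps. Let $w$ be the involution of the cover $\varrho$, and let $D$ be the sum of a quadratic point and its conjugate.
\begin{itemize}
\item Geometric step: if $D-wD$ is principal, then the point is not exceptional. Otherwise a function of degree at most $2$ would take the same value at all the fixed points of $w$, and there are at least four of these.
\item Arithmetic step: $D-wD$ is principal. Its class is a rational point of the Prym variety of $\varrho$, whose Mordell--Weil group has order dividing $2$, $1$, and $7$ at the three levels respectively. The factor $2$ is harmless, and an unramified cover of $X_{ns}(13)$ removes the factor $7$.
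\end{itemize}

The idea of applying $1-w$ to kill the free part of a Mordell--Weil group is not new. Building on work of Box \cite{Box}, Najman and Vukorepa \cite{NV} use it on $X_0(N)$, and it underlies the Atkin--Lehner sieve of \cite{AKMNOV}. The closest instance to ours is the treatment of $X_0(169)$ by Banwait, Najman, and Padurariu \cite{BNP}. Those papers eliminate the remaining torsion classes by computing on a model. We instead use an analogue of the Shimura subgroup of $J_0(p)$, as studied by Mazur \cite[\S II.11]{Mazur}. A sign argument in our geometric step plays the part of the pointless conic in Siksek's proof for $p=7$ \cite[\S 3]{MJ}.

Like \cite{MJ}, we rely on Chen's isogenies, on the theorem of Kolyvagin and Logachev, and on the newforms of level $p^2$. We also use classical complex multiplication for $y^2=x^3-x$. No result of \cite{MJ} enters the proof, nor does any information about $X_{ns}^+(13)(\Q)$.

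The paper is arranged as follows. In Section 2 we describe the fixed points of $w$, bound the Mordell--Weil group of the Prym variety, and carry out the geometric step. Section 3 deduces Theorem \ref{main} for $p=7$ and $11$, and Section 4 treats $p=13$. Section 5 records two by-products of the proof.

\section{Non-Split Cartan Modular Curves}

Throughout, $p\geq 7$ is a prime and $\lambda\in\F_p^\times$ is a fixed non-square. We view $\Qbar$ inside $\mathbb{C}$, and write $\tau$ for complex conjugation and $G_F$ for $\Gal(\Qbar/F)$.

\subsection{The Modular Involution and Its Fixed Points}\label{setup}

Let $X(p)/\Q$ be the compactified modular curve classifying elliptic curves with a basis of their $p$-torsion. It is a Galois cover of the $j$-line, with group $\GL_2(\F_p)/\{\pm1\}$ acting by automorphisms defined over $\Q$. The ramification indices are $2$, $3$, and $p$ above $j=1728$, $0$, and $\infty$ respectively, and $1$ elsewhere. If a subgroup $H\subseteq\GL_2(\F_p)$ contains $-1$ and has surjective determinant, then $X_H=X(p)/H$ is a smooth, projective, geometrically connected curve over $\Q$.

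The non-split Cartan subgroup $C_{ns}(p)\cong\F_{p^2}^\times$ is the centraliser of $\left(\begin{smallmatrix}0&\lambda\\1&0\end{smallmatrix}\right)$. It has index $2$ in its normaliser $C_{ns}^+(p)$, and conjugation by an element of the non-trivial coset acts on it as the $p$th power map. The corresponding curves are $X=X_{ns}(p)$ and $X^+=X_{ns}^+(p)=X/\langle w\rangle$.

Following Kohen and Pacetti \cite[\S 1.2]{KP}, we regard a non-cuspidal point of $X(\Qbar)$ as an isomorphism class of pairs $(E,\phi)$, where $E$ is an elliptic curve and $\phi$ is an endomorphism of $E[p]$ with $\phi^2=\lambda$. In these terms
\[
w(E,\phi)=(E,-\phi)\qquad\text{and}\qquad \sigma(E,\phi)=(E^\sigma,\sigma\phi\sigma^{-1})\quad\text{for }\sigma\in G_\Q .
\]

\begin{lemma}\label{fixed}
The involution $w$ has exactly $n_p=\frac12\bigl(p-\bigl(\frac{-1}{p}\bigr)\bigr)\geq4$ fixed points. If $F$ is $\Q$ or a real quadratic field, then they form a single $G_F$-orbit.
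\end{lemma}

\begin{proof}
Let $R=\Z[i]/p\Z[i]$, which is isomorphic to $\F_{p^2}$ or $\F_p\times\F_p$. In either case the norm $R^\times\to\F_p^\times$, $b\mapsto b\bar b$, is surjective, and its kernel $U$ is cyclic of order $2n_p$. The map $b\mapsto b/\bar b$ induces an isomorphism $R^\times/\F_p^\times\to U$.

The fixed points of $w$ are the ramification points of $\varrho$. Since $3$ and $p$ are odd, they lie above $j=1728$. So let $E$ be the curve $y^2=x^3-x$. Its period lattice is a real multiple of $\Z[i]$. We may therefore identify $E[p]$ with $R$ in such a way that $\mathrm{Aut}(E)=\langle i\rangle$ acts by multiplication and $\tau$ acts by $z\mapsto\bar z$.

The point $(E,\phi)$ is fixed by $w$ if and only if $i\phi i^{-1}=-\phi$, that is, $\phi(z)=a\bar z$ for some $a\in R$. The condition $\phi^2=\lambda$ then reads $a\bar a=\lambda$, and its solutions form one coset of $U$. Write $Q_a$ for the point given by $a$. We have $Q_a=Q_{a'}$ exactly when $a'=\pm a$, so there are $n_p$ fixed points. Note that $\tau Q_a=Q_{\bar a}$.

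By the theory of complex multiplication \cite[Theorem II.5.6]{Silverman}, the squares of the $x$-coordinates of the non-zero points of $E[p]$ generate the ray class field of $\Q(i)$ modulo $p$. This field has degree $\#R^\times/4$ over $\Q(i)$, so the action on $E[p]$ gives a surjection $G_{\Q(i)}\to R^\times/\langle i\rangle$. An element acting as multiplication by $b$ sends $Q_a$ to $Q_{ab/\bar b}$. Hence for each $u\in U$ there is $\sigma_u\in G_\Q$ with $\sigma_uQ_a=Q_{ua}$ for all $a$.

The group $G_F$ contains $\tau$ and every $\sigma_u^2$. So the $G_F$-orbit of $Q_a$ contains $Q_{a'}$ for all $a'\in aU^2\cup\bar aU^2$. As $[U:U^2]=2$, it remains to check that $a/\bar a\notin U^2$. If $a/\bar a=(b/\bar b)^2$, then $a=tb^2$ with $t\in\F_p^\times$, and $\lambda=a\bar a=(tb\bar b)^2$ is a square in $\F_p$. This contradicts the choice of $\lambda$.
\end{proof}

\subsection{The Prym Variety and Chen's Isogenies}\label{prym}

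Let $J$ and $J^+$ be the Jacobians of $X$ and $X^+$. The Prym variety of $\varrho$ is the abelian subvariety
\[
A=(1-w)J\subseteq J,
\]
and $J$ is isogenous over $\Q$ to $J^+\times A$. For a newform $f=\sum a_nq^n\in S_2(\Gamma_0(p^2))$, let $K_f$ be its coefficient field and $A_f/\Q$ its abelian variety. By the \emph{sign} of $f$ we mean its eigenvalue under the Atkin--Lehner involution.

\begin{theorem}[Chen \cite{Chen}, de Smit--Edixhoven \cite{dSE}]\label{chen}
Over $\Q$, the Jacobian $J$ is isogenous to $\prod_f A_f$, where $f$ runs over the Galois orbits of newforms in $S_2(\Gamma_0(p^2))$. The Jacobian $J^+$ is isogenous to the product over the orbits of sign $+1$.
\end{theorem}

Thus $A$ is isogenous to the product over the orbits of sign $-1$. It has good reduction at each prime $\ell\neq p$, and the Eichler--Shimura relation gives
\begin{equation}\label{count}
\#A(\F_\ell)=\prod_{f\text{ of sign }-1}\mathrm{Norm}_{K_f/\Q}\bigl(\ell+1-a_\ell(f)\bigr).
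\end{equation}
We use two further standard results.
\begin{itemize}
\item[(a)] If $L(g,1)\ne0$ for every Galois conjugate $g$ of $f$, then $A_f(\Q)$ is finite (Kolyvagin--Logachev \cite{KL}; see also \cite[Corollary 14.3]{Kato}).
\item[(b)] For $\ell\ne p$, the kernel of the reduction map $A(\Q_\ell)_{\mathrm{tors}}\to A(\F_\ell)$ is trivial if $\ell$ is odd, and is a $2$-group if $\ell=2$ \cite[Appendix]{Katz}.
\end{itemize}

Table \ref{forms} lists all the orbits of sign $-1$ for $p=7$, $11$, and $13$, with labels and coefficients from \cite{LMFDB}. The last column is explained in the next proof.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$p$ & $f$ & $K_f$ & $a_2$ & $a_3$ & $a_5$ & $S(g)>$\\ \hline
$7$ & 49.2.a.a & $\Q$ & $1$ & $0$ & $0$ & $1.18$\\ \hline
 & 121.2.a.a & $\Q$ & $-1$ & $2$ & $1$ & $0.88$\\
$11$ & 121.2.a.c & $\Q$ & $1$ & $2$ & $1$ & $1.48$\\
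 & 121.2.a.d & $\Q$ & $2$ & $-1$ & $1$ & $1.54$\\ \hline
$13$ & 169.2.a.a & $\Q(\sqrt3)$ & $\sqrt3$ & $2$ & $-\sqrt3$ & $0.77$\\
 & 169.2.a.c & $\Q(\eta)$ & $1+\eta$ & $1-\eta^2$ & $3-\eta^2$ & $0.40$\\ \hline
\end{tabular}
\medskip
\caption{Newforms of level $p^2$ and sign $-1$. Here $\eta=2\cos(2\pi/7)$, so that $\eta^3+\eta^2-2\eta-1=0$.}
\label{forms}
\end{table}

\begin{lemma}\label{bound}
For $p=7$, $11$, and $13$, the group $A(\Q)$ is finite, of order dividing $2$, $1$, and $7$ respectively.
\end{lemma}

\begin{proof}
The forms in Table \ref{forms} are listed in \cite{LMFDB} with analytic rank $0$, and this is easy to confirm. Let $g=\sum a_nq^n$ be a conjugate of one of them, and put $r=e^{-2\pi/p}<0.62$. As $g$ has sign $-1$, the functional equation gives $L(g,1)=2\sum_{n\ge1}a_nr^n/n$. We have $|a_n|\le d(n)\sqrt n\le2n$, where $d(n)$ is the number of divisors of $n$. Therefore
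\[
\frac{L(g,1)}{2r}\ \geq\ S(g)-\frac{2r^6}{1-r}\ >\ S(g)-0.3,\qquad\text{where}\quad S(g)=\sum_{n=1}^{6}\frac{a_n}{n}\,r^{n-1}.
\]
Using $a_4=a_2^2-2$ and $a_6=a_2a_3$, we obtain the lower bounds for $S(g)$ in Table \ref{forms}, each valid for all conjugates $g$ of $f$. So $L(g,1)>0$, and $A(\Q)$ is finite by (a).

Formula \eqref{count} gives the following orders.
\[
\begin{array}{c|ccc}
p & \#A(\F_2) & \#A(\F_3) & \#A(\F_5)\\ \hline
7 & 2 & 4 & 6\\
11 & 4\cdot2\cdot1 & 2\cdot2\cdot5 & 5\cdot5\cdot5\\
13 & 6\cdot7 & 4\cdot91 & 33\cdot91
\end{array}
\]
By (b) at $\ell=3$ and $5$, the order of $A(\Q)$ divides $2$, $5$, and $91$ respectively. By (b) at $\ell=2$, it is divisible by neither $5$ nor $13$.
\end{proof}

\subsection{Quadratic Points}\label{quad}

Let $P$ be a quadratic point on $X$ with conjugate $P'$, and put $D=P+P'$. The divisor $D-wD$ is defined over $\Q$. Its class equals $(1-w)[D-2Q]$ for any fixed point $Q$ of $w$, so
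\begin{equation}\label{inA}
[D-wD]\in A(\Q).
\end{equation}
The following criterion is the geometric step. It holds for every prime $p\geq7$.

\begin{proposition}\label{criterion}
If $[D-wD]=0$, then $\varrho(P)\in X^+(\Q)$.
\end{proposition}

\begin{proof}
We first show that $D=wD$. Suppose not. A principal divisor defined over $\Q$ is the divisor of a function defined over $\Q$, by Hilbert's Theorem 90. So $D-wD=\dv(h)$ for some non-constant $h\in\Q(X)$ of degree at most $2$. The function $h\circ w$ has the opposite divisor, and hence
\begin{equation}\label{norm}
h\cdot(h\circ w)=c\qquad\text{for some }c\in\Q^\times.
\end{equation}

We claim that $c>0$. Choose an elliptic curve $E/\Q$ with $j(E)\notin\{j(P),j(P')\}$. On $E[p]$, complex conjugation is an involution of determinant $-1$, so it has matrix $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ in some basis. Let $\phi$ have matrix $\left(\begin{smallmatrix}0&\lambda\\1&0\end{smallmatrix}\right)$ in that basis. Then $\tau\phi\tau^{-1}=-\phi$, so the point $T=(E,\phi)$ satisfies $wT=\tau T$. It is not a zero or pole of $h$, and \eqref{norm} gives $c=h(T)\overline{h(T)}>0$.

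Thus $F=\Q(\sqrt c)$ is $\Q$ or a real quadratic field. Let $Q$ be a fixed point of $w$. The functions $h$ and $h\circ w$ have the same order at $Q$, so by \eqref{norm} this order is $0$ and $h(Q)^2=c$. Hence $h(Q)\in F$, and $h(\sigma Q)=\sigma(h(Q))=h(Q)$ for all $\sigma\in G_F$. By Lemma \ref{fixed}, the function $h$ takes the same value at $n_p\geq4$ distinct points. This is impossible, as $\deg h\le2$.

So $D=wD$, and $wP$ is $P$ or $P'$. By Lemma \ref{fixed} with $F=\Q$, the fixed points of $w$ have degree $n_p>2$, so $wP\neq P$. Therefore $wP=P'$, and $\varrho(P)=\varrho(P')$ is fixed by $G_\Q$.
\end{proof}

\section{Quadratic Points on $X_{ns}(7)$ and $X_{ns}(11)$}

We keep the notation of Section \ref{quad}. By Proposition \ref{criterion}, it suffices to show that $[D-wD]=0$.

Let $p=7$. The curve $X^+$ has genus $0$, and its map to the $j$-line has odd degree $21$, so it has a rational point. The pullback of this point is a rational divisor $D_0$ of degree $2$ with $wD_0=D_0$. Hence
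\[
[D-wD]=(1-w)[D-D_0],\qquad\text{with } [D-D_0]\in J(\Q).
\]
Since $J^+=0$ we have $J=A$, so $J(\Q)$ has order at most $2$ by Lemma \ref{bound}. The automorphism $w$ acts trivially on such a group, and so $[D-wD]=0$.

Let $p=11$. Then $A(\Q)=0$ by Lemma \ref{bound}, and $[D-wD]=0$ by \eqref{inA}. Theorem \ref{main} therefore holds at both levels. \qed

\section{Quadratic Points on $X_{ns}(13)$}

Now let $p=13$. We must rule out a rational point of order $7$ on $A$. We first find a subgroup of order $7$ whose non-zero points are not rational, and then show that there is no room for a second subgroup of order $7$ modulo $29$.

\subsection{An Unramified Cover}

Write $\mu_7$ for the $G_\Q$-module of seventh roots of unity.

\begin{lemma}\label{shimura}
The $G_\Q$-module $A(\Qbar)$ has a submodule $\Sigma$ isomorphic to $\mu_7$.
\end{lemma}

\begin{proof}
The group $C_{ns}(13)$ is cyclic of order $168=7\cdot24$. Let $H$ be its subgroup of seventh powers. It contains $-1$, and its determinant is surjective because $7\nmid12$. So $Y=X_H$ is a geometrically connected curve over $\Q$, and $\pi\colon Y\to X$ is a Galois cover with group $\Delta=C_{ns}(13)/H$ of order $7$. Each ramification index of $\pi$ divides $7$ and, by Section \ref{setup}, also divides $2$, $3$, or $13$. Hence $\pi$ is unramified.

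The subgroup $H$ is normal in $C_{ns}^+(13)$, and the quotient acts on $Y$ by automorphisms defined over $\Q$. Let $\widetilde w$ be an element of this quotient outside $\Delta$. It lifts $w$, and $\widetilde w\delta\widetilde w^{-1}=\delta^{13}=\delta^{-1}$ for all $\delta\in\Delta$.

Let $\Sigma\subseteq J(\Qbar)$ be the kernel of $\pi^*$. For $[Z]\in\Sigma$, write $\pi^*Z=\dv(g)$. This divisor is $\Delta$-invariant, so $\chi_Z(\delta)=(g\circ\delta)/g$ is a constant for each $\delta\in\Delta$. We obtain a homomorphism
\[
\Sigma\longrightarrow\Hom(\Delta,\mu_7),\qquad[Z]\longmapsto\chi_Z .
\]
It is injective, since $g$ descends to $X$ when $\chi_Z=1$. It is also surjective. Indeed, for each character $\chi$, Kummer theory gives $g\in\Qbar(Y)^\times$ with $g\circ\delta=\chi(\delta)g$ for all $\delta$. The divisor of $g$ is $\Delta$-invariant, and so it is a pullback because $\pi$ is unramified. Finally, the map is $G_\Q$-equivariant, since every $\delta$ is defined over $\Q$. Thus $\Sigma\cong\mu_7$.

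Replacing $Z$ by $wZ$ replaces $g$ by $g\circ\widetilde w$, and hence $\chi_Z$ by $\chi_Z^{-1}$. So $w$ acts on $\Sigma$ as $-1$, and $\Sigma=2\Sigma=(1-w)\Sigma\subseteq A(\Qbar)$.
\end{proof}

\subsection{Completing the Proof}

\begin{proposition}\label{trivial}
For $p=13$ we have $A(\Q)=0$.
\end{proposition}

\begin{proof}
Otherwise $A(\Q)$ has order $7$ by Lemma \ref{bound}. It meets $\Sigma$ trivially, because $\Q$ contains no primitive seventh root of unity. Since $29\equiv1\pmod7$, the field $\Q_{29}$ contains $\mu_7$. So $A(\Q_{29})$ contains the group $A(\Q)\oplus\Sigma$ of order $49$, and $49$ divides $\#A(\F_{29})$ by (b) of Section \ref{prym}.

However, by \cite{LMFDB}, the form 169.2.a.a has $a_{29}=3$, and the form 169.2.a.c has $a_{29}=5\eta^2+2\eta-8$, with minimal polynomial $t^3+t^2-44t+83$. Formula \eqref{count} gives
\[
\#A(\F_{29})=(30-3)^2\,(30^3+30^2-44\cdot30+83)=3^6\cdot7\cdot13\cdot293,
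\]
which is not divisible by $49$.
\end{proof}

By \eqref{inA} and Proposition \ref{trivial}, the class $[D-wD]$ vanishes for every quadratic point $P$ on $X_{ns}(13)$. Proposition \ref{criterion} shows that $\varrho(P)$ is rational. This completes the proof of Theorem \ref{main}. \qed

\section{Concluding Remarks}

For $p=11$ and $13$ the same argument describes the quartic points. If $P$ has degree $4$ and $D$ is the sum of its conjugates, then again $[D-wD]\in A(\Q)=0$. Since $n_{11}=n_{13}=6>4$, the proof of Proposition \ref{criterion} shows that $w$ permutes the four conjugates and fixes none of them. So every quartic point on $X_{ns}(p)$ lies above a quadratic point of $X_{ns}^+(p)$. The analogous statement in degree $6$ fails, as the fixed points of $w$ show.

In \cite[\S 5.5]{MJ} the torsion subgroup of $J(\Q)$ for $p=13$ is shown to be $0$ or $\Z/7\Z$. Proposition \ref{trivial} decides between the two. The group $J^+(\Q)$ is torsion-free (see \cite[\S 5.1]{MJ}), so a torsion point $x\in J(\Q)$ satisfies $2x=(1-w)x+\varrho^*\varrho_*x=0$. Hence $J(\Q)$ is torsion-free.

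Finally, Proposition \ref{criterion} shows that $X_{ns}(p)$ has no exceptional quadratic points for any prime $p\geq7$ with $A(\Q)=0$. We have not checked this condition for $p\geq17$. At a level where $A$ has positive rank, a further idea would be needed.

\end{document}
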